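\documentclass[preprint,aps,prd]{revtex4}
\usepackage{amssymb,amsmath,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sh}{\mathsf h}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Exact thermalization of horizon brightened acceleration radiation:\\
Beyond random injection and weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Atoms falling into a black hole are known to drive a set of outgoing field modes to a thermal state at the Hawking temperature, provided that they are weakly coupled and injected at random times. We show that the effect requires neither condition. For minimally coupled harmonic atoms in the near-horizon description of a generalized Schwarzschild black hole, the multimode Gibbs state is exactly invariant, at any coupling strength and for any injection times. Given an arbitrarily small timing jitter, every initial state converges to it if and only if no mode is dark. Exact radial modes change the result by $O[(\kappa/\nu)\ln(\nu/\kappa)]$, where $\kappa$ is the surface gravity and $\nu$ is the atomic gap. For atoms with finitely many levels we derive a detailed-balance relation valid to all orders. It implies that such atoms never preserve the Gibbs state exactly. At weak coupling, however, two-level atoms approach that state with a controlled error, even under strictly periodic injection.
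\end{abstract}

\maketitle

\section{Introduction}

A black hole of surface gravity $\kappa$ behaves as a thermal body at the temperature $T_H=\kappa/2\pi$, and a closely related temperature is registered by accelerated detectors~\cite{bekenstein,hawking,unruh}. Quantum optics offers another route to $T_H$. Scully {\it et al.}~\cite{scully} found that ground-state atoms falling through the Boulware vacuum emit ``horizon brightened acceleration radiation'' (HBAR) with a Planck spectrum. The spectrum was traced to the scale-invariant modes of near-horizon conformal quantum mechanics (CQM) in Ref.~\cite{camblong}. Azizi {\it et al.}~\cite{partI} then derived a multimode master equation whose steady state is the Gibbs state at $T_H$, and developed the associated thermodynamics~\cite{partII}.

That derivation treats each atom to second order in the coupling. It also needs random injection times, which remove the off-diagonal terms; when those terms survive, Ref.~\cite{partI} expects a squeezed, nonthermal state. Later work, reviewed in part in Ref.~\cite{review}, has covered further geometries~\cite{btz,uktamov}, finite-gap corrections and cavity walls~\cite{pantig,lobos}, and the relaxation of a selected mode~\cite{araujo}. To our knowledge, every HBAR steady state obtained so far rests on second-order rates and random injection. Raine and Abel~\cite{raine} went beyond perturbation theory for one falling oscillator in $1+1$ dimensions, but they computed its energy flux and not the state produced by a cloud.

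In this paper we remove both restrictions. Our main result is that {\it harmonic atoms preserve the multimode Gibbs state at $T_H$ exactly, for every coupling strength and every injection schedule\/}. We give a necessary and sufficient condition for convergence to this state, and we bound the error of the near-horizon approximation. For two-level atoms we show that randomness is unnecessary at weak coupling, and that exact thermality fails at finite coupling.

The method uses the fact that scale invariance turns the atom-field dynamics into a multistate Landau-Zener-Coulomb problem. Sinitsyn~\cite{sinitsyn} obtained exact constraints on such problems from the Stokes phenomenon, and the relation between unitary connection matrices and triangular Stokes matrices is central to the work of Boalch~\cite{boalch}. We borrow that technique. Gibbs distributions have also been found in an integrable annealing model~\cite{li} and, up to exponentially small terms, in a strongly coupled Demkov-Kunike protocol~\cite{mo}.

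Section~\ref{sec:setup} defines the model, and Sec.~\ref{sec:balance} derives detailed balance to all orders. The invariance of the thermal state is established in Sec.~\ref{sec:invariance}, and convergence in Sec.~\ref{sec:steady}. Section~\ref{sec:twolevel} treats two-level atoms, Sec.~\ref{sec:exact} restores the exact modes, and Sec.~\ref{sec:outlook} discusses the consequences. The appendices contain the adiabatic limit (\ref{app:adiabatic}), the asymptotic solutions (\ref{app:stokes}), the estimates for finite-level atoms (\ref{app:finite}), and the near-horizon error bound (\ref{app:exact}).

\section{Setup of the problem: Near-horizon modes, atomic coupling, and the field map}
\label{sec:setup}

The background metric is $-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2_{(D-2)}$, where $f$ is analytic and has a simple zero at the horizon $r_+$. We choose units with $\kappa=f'(r_+)/2=1$, so that $\beta\equiv1/T_H=2\pi$. The letters $B$ and $\gamma$ denote positive constants that may change from line to line.

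We keep an arbitrary finite number $M$ of scalar modes, with frequencies $\omega_j>0$ and real spherical harmonics $Y_j$. The field Hamiltonian, photon number, and Gibbs state are
\begin{equation}
H=\sum_j\omega_ja_j^\dagger a_j\,,\qquad N=\sum_ja_j^\dagger a_j\,,\qquad \rho_H=e^{-\beta H}/Z\,.
\end{equation}
Fock states are written $\ket m$, $\ket n$, with energies $E_m$, $E_n$.

As in Ref.~\cite{partI}, the modes are purely outgoing at the horizon, and the interaction continues until the atom crosses it. Each radial function is then $x^{i\omega_j/2}$ times a smooth function of $x=r-r_+$. Let $s$ be the proper time that an infalling atom has left before the horizon. Along its geodesic, $x/s$ is smooth and positive, and $t+\frac12\ln s$ is smooth. The atom therefore sees the mode functions
\begin{equation}
\phi_j(s)=e^{-i\omega_jt_0}\,s^{i\omega_j}\,p_j(s)\,,\qquad p_j(0)=c_j\propto Y_j(\Omega)\,,
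\label{eq:modes}
\end{equation}
where $p_j$ is smooth, $t_0$ is the injection time up to a constant, and $\Omega$ is the direction of the crossing point. The near-horizon model replaces $p_j(s)$ by $c_j$ for all $s>0$. This is the approximation behind the rates of Ref.~\cite{partI} for $\nu\gg\omega_j$. We adopt it until Sec.~\ref{sec:exact}, where it is justified.

The atom has a Hamiltonian $H_A\ge0$, a nondegenerate ground state $\ket0$ of zero energy, and a Hermitian dipole operator $X$ with $\bra0X\ket0=0$. Beyond second order the coupling must be specified in full. We use minimal coupling, in the form that also applies to truncated atoms~\cite{distefano}:
\begin{equation}
K=UH_AU^\dagger\,,\qquad U=e^{i\theta X\Phi}\,,\qquad \Phi=\sum_j(c_ja_j+\bar c_ja_j^\dagger)\,.
\label{eq:coupling}
\end{equation}
A two-level atom has $H_A=\nu\ket1\bra1$ and $X=\ket0\bra1+\ket1\bra0$. A harmonic atom has $H_A=\nu b^\dagger b$ and $X=b+b^\dagger$. For the two-level atom, the term linear in $\theta$ is the interaction of Ref.~\cite{partI} with $g=\theta\nu$, after a change of phase of $\ket1$. The quadratic (diamagnetic) term does not alter the second-order emission and absorption rates, but our exact statements depend on it.

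For $t_0=0$, the factors $s^{i\omega_j}$ are generated by $s^{-iH}a_js^{iH}=s^{i\omega_j}a_j$. The Schr\"odinger equation thus becomes
\begin{equation}
\frac{d\chi}{ds}=i\left(\frac Hs+K\right)\chi\,,
\label{eq:schrodinger}
\end{equation}
with time running from $s=\infty$ to $s=0$. We will also use the dipole frame $\varphi=U^\dagger\chi$. There $K$ becomes $H_A$, and $H$ becomes
\begin{equation}
U^\dagger HU=H+\theta X\dot\Phi+\theta^2dX^2\,,\qquad \dot\Phi\equiv i[H,\Phi]\,,\qquad d\equiv\sum_j\omega_j|c_j|^2\,.
\label{eq:dipole}
\end{equation}
Its ground-state block is $H+\delta$, where
\begin{equation}
\delta=\theta^2d\,\bra0X^2\ket0
\end{equation}
is the dipole self-energy.

A ground-state atom that meets the field in a state $\xi$ defines an isometry $V$ through
\begin{equation}
\chi(s)\simeq U\ket0\,s^{i(H+\delta)}\xi\quad(s\to\infty)\,,\qquad \chi(s)\simeq s^{iH}V\xi\quad(s\to0)\,.
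\label{eq:V}
\end{equation}
These limits are constructed in Appendix~\ref{app:adiabatic}. Tracing over the atom gives the field map $\Lambda(\rho)=\Tr_A(V\rho V^\dagger)$. For injection at time $t$ the map is
\begin{equation}
\Lambda_t(\rho)=e^{iHt}\Lambda(e^{-iHt}\rho\,e^{iHt})\,e^{-iHt}\,.
\end{equation}
As in Ref.~\cite{partI}, each atom acts on the state left by its predecessor, so that $\rho_k=\Lambda_{t_k}\cdots\Lambda_{t_1}\rho_0$. We neither expand these maps nor average over the times $t_k$.

\section{Conformal aspects of the acceleration radiation: Detailed balance to all orders}
\label{sec:balance}

Consider an atom with finitely many levels. Replace $K$ by $\zeta K$ in Eq.~(\ref{eq:schrodinger}), with $\zeta\ne0$ and $\mathrm{Im}\,\zeta\le0$. Appendix~\ref{app:adiabatic} shows that Eq.~(\ref{eq:V}) still defines a unique $V(\zeta)$. Its matrix elements are holomorphic for $\mathrm{Im}\,\zeta<0$ and continuous up to the real axis.

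Scale invariance fixes the dependence on $\zeta$. If $\chi(s)$ solves the equation for $\zeta$, then $\chi(\lambda s)$ solves it for $\lambda\zeta$, for any $\lambda>0$. Comparing the two limits in Eq.~(\ref{eq:V}) gives
\begin{equation}
V(\lambda\zeta)=\lambda^{iH}\,V(\zeta)\,\lambda^{-i(H+\delta)}\,.
\end{equation}
Hence the holomorphic function $\zeta^{-i(E_m-E_n-\delta)}\bra mV(\zeta)\ket n$ is constant along rays, and so is constant.

Now evaluate it at $\zeta=1$ and at $\zeta=e^{-i\pi}$. The second value describes the {\it inverted\/} atom, with Hamiltonian $-H_A$. For two levels, this is an atom injected in its upper state. Let $P(m|n)$ and $P^-(m|n)$ be the transition probabilities of the field for the normal and the inverted atom, summed over the final atomic state.

\medskip\noindent{\bf Result 1.} {\it For every finite-level atom, every coupling strength, and all Fock states,}
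\begin{equation}
P^-(m|n)=e^{\beta(E_m-E_n-\delta)}\,P(m|n)\,,\qquad\text{\it and hence}\qquad\sum_mP(m|n)\,e^{\beta(E_m-E_n)}=e^{\beta\delta}\,.
\label{eq:balance}
\end{equation}

At second order, the emission probability of an inverted two-level atom equals the absorption probability of a normal one. Equation~(\ref{eq:balance}) then reduces to the ratio $R_{\rm e}/R_{\rm a}=e^{-\beta\omega}$ of Ref.~\cite{partI}. The exact relation also covers multiphoton processes and saturation, with the same temperature.

\section{HBAR from harmonic atoms: Exact invariance of the thermal state}
\label{sec:invariance}

For harmonic atoms we can treat a whole cloud at once, with overlapping passages. By Eq.~(\ref{eq:modes}), an atom $\alpha$ injected at $t_\alpha$ sees the field through the variable $s=e^{-t_\alpha}s_\alpha$, where $s_\alpha$ is its own remaining proper time. This variable labels the outgoing wave fronts and is common to all atoms. In terms of it, the atom has the gap $\nu_\alpha=\nu e^{t_\alpha}$.

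The operators $\Phi_\alpha$ for different directions commute, because the $Y_j$ are real. Any finite cloud therefore obeys Eq.~(\ref{eq:schrodinger}) with
\begin{equation}
K=\sum_\alpha\nu_\alpha\tilde b_\alpha^\dagger\tilde b_\alpha\,,\qquad
\tilde b_\alpha=Ub_\alpha U^\dagger=b_\alpha-i\theta\Phi_\alpha\,,\qquad
U=e^{i\theta\sum_\alpha X_\alpha\Phi_\alpha}\,.
\end{equation}
We write $\tilde a_j=Ua_jU^\dagger$ for the dressed field operators, and $\delta=\theta^2\sum_\alpha d_\alpha$.

Collect all annihilation and creation operators into a column $z$, whose field part is $\bm a=(a_j,a_j^\dagger)$. The Heisenberg equations are linear,
\begin{equation}
\frac{dz}{ds}=i\left(\frac{\sH}s+\sK\right)z\,,\qquad \sH z\equiv-[H,z]\,,\quad\sK z\equiv-[K,z]\,,
\label{eq:linear}
\end{equation}
so it suffices to study their numerical solutions. Let $J$ be diagonal, with entries $+1$ for annihilation and $-1$ for creation operators. Then $J\sH$ and $J\sK$ are Hermitian. Consequently, $z^\dagger Jz$ is constant along the positive $s$ axis, and also along the negative one.

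In the bare variables, $\sH$ vanishes on the atoms and equals $\sh=\mathrm{diag}(\omega_j,-\omega_j)$ on the field. In the dressed variables, ordered as $(\tilde b,\tilde{\bm a},\tilde b^\dagger)$, we have $\sK=\mathrm{diag}(\nu_\alpha,0,-\nu_\alpha)$. Let $\sH_0$ be the block-diagonal part of $\sH$ with respect to the eigenspaces of $\sK$. By Eq.~(\ref{eq:dipole}), its field block is $\sh$. Its block $\sH_+$ on the variables $\tilde b$ is Hermitian. It has trace $2\delta$, since $X_\alpha^2$ contains $2b_\alpha^\dagger b_\alpha$.

Every solution has the forms
\begin{equation}
z(s)=[1+O(1/s)]\,e^{i\sK s}s^{i\sH_0}z_{\rm in}\quad(s\to+\infty)\,,\qquad z(s)=F(s)\,s^{i\sH}z_{\rm out}\,,
\label{eq:inout}
\end{equation}
where $F$ is entire and $F(0)=1$ (Appendix~\ref{app:stokes}). We express $z_{\rm in}$ in dressed and $z_{\rm out}$ in bare variables. The matrix $S$ defined by $z_{\rm out}=Sz_{\rm in}$ preserves $J$. Its field rows read
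\begin{equation}
\bm a_{\rm out}=T\bm a_{\rm in}+W_+b_{\rm in}+W_-b_{\rm in}^\dagger\,,\qquad
TJT^\dagger+W_+W_+^\dagger-W_-W_-^\dagger=J\,.
\label{eq:rows}
\end{equation}

The thermal property comes from continuing solutions to $s=|s|e^{i\pi}$. The waves $e^{i\nu_\alpha s}$ decay in the upper half-plane, while the waves $e^{-i\nu_\alpha s}$ grow. Take a solution without growing waves, $z_{\rm in}=(y_1,u_1,0)$. Appendix~\ref{app:stokes} shows that it is bounded at large $|s|$ in the closed upper half-plane, and that far along the negative axis
\begin{equation}
z(s)\simeq e^{i\sK s}s^{i\sH_0}\,(\mathcal S_{++}y_1+\mathcal S_{+0}u_1,\;u_1,\;0)\,,\qquad\det\mathcal S_{++}=1\,.
\label{eq:stokes}
\end{equation}
Here $\mathcal S_{++}$ and $\mathcal S_{+0}$ are constant matrices. The field amplitude $u_1$ is unchanged by the continuation.

Define
\begin{equation}
u_2=Tu_1+W_+y_1\,,\qquad y_2=e^{-\pi\sH_+}(\mathcal S_{++}y_1+\mathcal S_{+0}u_1)\,.
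\end{equation}
We equate the values of $z^\dagger Jz$ at the two ends of each half-axis. On the negative one, $s^{i\sH}=|s|^{i\sH}e^{-\pi\sH}$, and likewise for $\sH_0$. This gives
\begin{align}
z_{\rm out}^\dagger Jz_{\rm out}&=|y_1|^2+u_1^\dagger Ju_1\,,\\
z_{\rm out}^\dagger Je^{-2\pi\sH}z_{\rm out}&=|y_2|^2+u_1^\dagger Je^{-2\pi\sh}u_1\,.
\end{align}
The atomic components of $z_{\rm out}$ cancel in the difference, because $\sH$ annihilates them. What remains is
\begin{equation}
u_2^\dagger G^{-1}u_2+|y_2|^2=u_1^\dagger G^{-1}u_1+|y_1|^2\,,\qquad G^{-1}\equiv J(1-e^{-\beta\sh})\,.
\label{eq:key}
\end{equation}
The positive matrix $G=\mathrm{diag}(\bar n_j+1,\bar n_j)$, with $\bar n_j=(e^{\beta\omega_j}-1)^{-1}$, is the two-point function $\langle\bm a\bm a^\dagger\rangle$ of $\rho_H$.

Equation~(\ref{eq:key}) says that the map $(G^{-1/2}u_1,y_1)\mapsto(G^{-1/2}u_2,y_2)$ is an isometry between spaces of equal dimension, and hence unitary. On thermally normalized amplitudes, the cloud acts as a lossless beam splitter. The rows of a unitary matrix are orthonormal, and its two diagonal blocks have determinants of equal modulus. Therefore
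\begin{equation}
TGT^\dagger+W_+W_+^\dagger=G\,,\qquad|\det T|=e^{-\pi\Tr\,\sH_+}=e^{-\beta\delta}\,.
\label{eq:G}
\end{equation}
In terms of the symmetrized thermal covariance $C=G-J/2$, Eqs.~(\ref{eq:rows}) and (\ref{eq:G}) give
\begin{equation}
TCT^\dagger+\tfrac12\bigl(W_+W_+^\dagger+W_-W_-^\dagger\bigr)=C\,.
\label{eq:C}
\end{equation}

Set $\|v\|^2=v^\dagger Cv$. For vectors $v$ such that $v^\dagger\bm a$ is Hermitian, let $\Xi(v)=\langle e^{iv^\dagger\bm a}\rangle$ be the characteristic function of the field. The atoms enter in their ground state, so Eqs.~(\ref{eq:rows}) and (\ref{eq:C}) imply
\begin{equation}
\Xi_{\rm out}(v)=\Xi_{\rm in}(T^\dagger v)\,\exp\Bigl[-\tfrac12\|v\|^2+\tfrac12\|T^\dagger v\|^2\Bigr]\,.
\label{eq:char}
\end{equation}
The function $e^{-\|v\|^2/2}$, which belongs to $\rho_H$, is reproduced by this map.

\medskip\noindent{\bf Result 2.} {\it Any finite cloud of ground-state harmonic atoms leaves $\rho_H$ exactly invariant, whatever the coupling strength, directions, and injection times. It contracts the mean amplitudes of the field by a matrix $T$ with $|\det T|=e^{-\beta\delta}$.}

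\section{Steady state of the field: Convergence and dark modes}
\label{sec:steady}

We return to successive passages of single harmonic atoms, with $\theta\ne0$. The $k$th atom has the matrix $T_k=e^{i\sh t_k}T(c_k)e^{-i\sh t_k}$, where $c_k$ denotes the amplitudes $c_j$ for its direction. After $k$ atoms, Eq.~(\ref{eq:char}) holds with $T$ replaced by $\Pi_k=T_k\cdots T_1$.

If $\Pi_k\to0$, the characteristic function of every initial state tends pointwise to that of $\rho_H$. Pointwise convergence to the characteristic function of a density matrix implies convergence in trace norm~\cite{cushen,davies}. For Gaussian states of zero mean, such as the Boulware vacuum, the covariance $C_k$ gives a rate:
\begin{equation}
C_k-C=\Pi_k(C_0-C)\Pi_k^\dagger\,,\qquad\|\rho_k-\rho_H\|_1\le B\|C_k-C\|\,.
\label{eq:gauss}
\end{equation}
The bound follows from Pinsker's inequality, because the relative entropy to $\rho_H$ is a smooth function of $C_k$ near its zero minimum at $C$.

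By Eq.~(\ref{eq:C}), $\|T^\dagger v\|\le\|v\|$, with equality exactly when $W_+^\dagger v=W_-^\dagger v=0$. We call such a vector undamped. Suppose that an eigenvector $v$ of $\sh$, with eigenvalue $\pm\omega$, is undamped, and consider the solution whose $z_{\rm out}$ has field part $v$ and no atomic part. Since $S^{-1}=JS^\dagger J$ and $Jv=\pm v$, its $z_{\rm in}$ has no atomic part either. By Appendix~\ref{app:stokes}, this solution is bounded at large $|s|$ in both half-planes.

The entire function $F(s)z_{\rm out}=s^{\mp i\omega}z(s)$ is then bounded, and so constant by Liouville's theorem. Equation~(\ref{eq:linear}) now gives $\sK z_{\rm out}=0$. Because $\tilde b=b-i\theta\Phi$, this means $\sum_jc_jv_j=0$ for the eigenvalue $+\omega$, and the conjugate condition for $-\omega$.

Accordingly, we call a nonzero combination $\sum_jv_ja_j^\dagger$ of modes of one frequency a {\it dark mode\/} if $\sum_jc_jv_j=0$ for all directions present in the cloud. A dark mode commutes with every $\Phi$, so it stays empty if it starts empty. Dark modes turn out to be the only obstruction.

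\medskip\noindent{\bf Result 3.} {\it Let the directions and the waiting times $\Delta_k=t_{k+1}-t_k$ be drawn independently from fixed distributions. Assume that the support of the waiting-time distribution has a finite accumulation point. Then, at any $\theta\ne0$, every initial state converges almost surely to $\rho_H$ if and only if there is no dark mode. In that case $\mathbb E\|\Pi_k^\dagger\|^2\le Be^{-\gamma k}$.}

\medskip
It remains to prove sufficiency. Up to isometries at its two ends, $\Pi_k^\dagger$ is a product of independent steps $\mathsf Q=T(c)^\dagger e^{i\sh\Delta}$. For a finite product $\mathsf P$ of steps with parameters in the supports, let $\mathcal E(\mathsf P)$ be the subspace on which $\mathsf P$ preserves the norm. Choose $\mathsf P$ so that this subspace has the least possible dimension. For any further step, $\mathcal E(\mathsf{QP})\subset\mathcal E(\mathsf P)$, so the two subspaces are equal.

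Every $u\in\mathsf P\mathcal E(\mathsf P)$ thus obeys $W_\pm(c)^\dagger e^{i\sh\Delta}u=0$ for all allowed $c$ and $\Delta$. By analyticity this holds for all real $\Delta$. Each frequency component of $u$ is therefore undamped for every direction, and must be dark or zero. Without dark modes we get $\mathcal E(\mathsf P)=\{0\}$, that is, $\|\mathsf P\|<1$.

Let $\ell$ be the number of steps in $\mathsf P$. By continuity, a random block of $\ell$ steps has norm below one with positive probability, so its mean squared norm is below one. Independence of the blocks gives the exponential bound. Markov's inequality and the Borel-Cantelli lemma then give $\Pi_k\to0$ almost surely, which completes the proof.

The hypothesis on the waiting times is met by a periodic beam with an arbitrarily small continuous jitter. An isotropic cloud has no dark modes, since distinct harmonics are linearly independent. A pencil beam has one as soon as two modes share a frequency, and then even fully random injection fails to thermalize the field. That time averaging does not diagonalize a degenerate sector was noted in Ref.~\cite{uktamov}; Result~3 gives the precise criterion.

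\section{Two-level atoms: Master equation for arbitrary injection times}
\label{sec:twolevel}

Appendix~\ref{app:finite} shows that two-level and harmonic atoms have the same expansion
\begin{equation}
\Lambda\rho=\rho+\theta^2\mathcal L\rho+O(\theta^4)\,,\qquad
\mathcal L\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}-i[H_L,\rho]\,,
\label{eq:expansion}
\end{equation}
where $H_L$ is Hermitian and
\begin{equation}
L=\sum_j\Bigl[c_j\Gamma(1+i\omega_j)\,\nu^{-i\omega_j}e^{\pi\omega_j/2}\,a_j+\bar c_j\Gamma(1-i\omega_j)\,\nu^{i\omega_j}e^{-\pi\omega_j/2}\,a_j^\dagger\Bigr]\,.
\label{eq:L}
\end{equation}
The remainder is bounded in trace norm by $B\theta^4\Tr[\rho(N+1)^q]$ for a fixed $q$. The squared moduli of the coefficients in $L$ are $2\pi\omega_j|c_j|^2(\bar n_j+1)$ and $2\pi\omega_j|c_j|^2\bar n_j$. These give the absorption and emission rates of Ref.~\cite{partI}.

For an injection rate $\mathfrak r(t)$, the master equation is $\dot\rho=\mathfrak r(t)\,\theta^2\mathcal L_t\rho$, with $\mathcal L_t$ the time translate of $\mathcal L$. It contains all squeezing and intermode terms. The $\theta^2$ term of Result~2 is $\mathcal L\rho_H=0$. Hence {\it $\rho_H$ is a steady state of the full master equation for every injection profile\/}. With the coupling~(\ref{eq:coupling}), the squeezing terms do not displace it.

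This property also fixes the part of $H_L$ that does not commute with $H$. Equation~(\ref{eq:L}) gives $L\rho_H^{1/2}=\rho_H^{1/2}L^\dagger$, so $L\rho_HL^\dagger=\rho_H^{1/2}L^\dagger L\rho_H^{1/2}$. Inserting this into $\mathcal L\rho_H=0$ yields
\begin{equation}
\bra mH_L\ket n=\frac i2\tanh\Bigl[\frac{\beta(E_m-E_n)}4\Bigr]\bra mL^\dagger L\ket n\qquad(E_m\ne E_n)\,.
\end{equation}
This is the coherent term designed for the exact quantum Gibbs samplers of Refs.~\cite{ckg,dll}. A falling atom generates it without any tuning.

We next prove convergence for deterministic schedules. Define the vectors
\begin{equation}
w_k=\bigl(\bar c_{kj}e^{i\omega_jt_k},\;c_{kj}e^{-i\omega_jt_k}\bigr)\in\mathbb C^{2M}\,,
\end{equation}
and assume that, for some $\ell$ and some $\gamma_0>0$,
\begin{equation}
\sum_{k=k_0+1}^{k_0+\ell}w_kw_k^\dagger\ge\gamma_0\,\mathbf 1\qquad\text{for all }k_0\,.
\label{eq:frame}
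\end{equation}
A strictly periodic pencil beam with period $\Delta$ satisfies this condition if all $c_j\ne0$ and the $2M$ phases $e^{\pm i\omega_j\Delta}$ are distinct. This follows from the Vandermonde determinant, with $\ell=2M$.

For harmonic atoms, $T$ and $W_\pm$ are smooth in $\theta$. The symmetry $b\to-b$ makes $T$ even and $W_\pm$ odd. To first order, $\bm a_{\rm out}=\bm a+i\theta[\bm a,Lb^\dagger+L^\dagger b]$. Thus $T_k=1+O(\theta^2)$ and $W_{+,k}=\theta\mathsf Dw_k+O(\theta^3)$, where $\mathsf D$ is a fixed invertible diagonal matrix.

By Eqs.~(\ref{eq:C}) and (\ref{eq:frame}), each block of $\ell$ atoms reduces $\|v\|^2$ by a factor of at most $1-\gamma\theta^2$ when $\theta$ is small. Starting from the vacuum, Eq.~(\ref{eq:gauss}) then gives $\|\rho_k-\rho_H\|_1\le Be^{-\gamma\theta^2k}$. All the intermediate states are Gaussian with $C_k\le C$, so their moments are uniformly bounded.

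Now replace the harmonic atoms by two-level atoms one at a time, starting from the last. Each replacement acts on one of these Gaussian states and costs at most $B\theta^4$, by Eq.~(\ref{eq:expansion}). The subsequent maps cannot increase this error.

\medskip\noindent{\bf Result 4.} {\it For small $\theta$ and any schedule satisfying Eq.~(\ref{eq:frame}), the exact state produced from the Boulware vacuum by $k$ two-level atoms obeys}
\begin{equation}
\|\rho_k-\rho_H\|_1\le B\bigl(e^{-\gamma\theta^2k}+k\theta^4\bigr)\,.
\label{eq:twolevel}
\end{equation}

The field is therefore thermal throughout the range $\theta^{-2}\ll k\ll\theta^{-4}$. Some error is unavoidable, as we now show. Suppose that a finite-level atom preserves the photon statistics of $\rho_H$, so that $\sum_nP(m|n)e^{-\beta E_n}=e^{-\beta E_m}$. Then Eq.~(\ref{eq:balance}) requires
\begin{equation}
\sum_nP^-(m|n)=e^{-\beta\delta}\qquad\text{for every }m\,.
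\label{eq:column}
\end{equation}

Fix $\epsilon>0$. By Appendix~\ref{app:finite}, a Fock state with at most $N_0$ photons ends with more than $(1+\epsilon)N_0$ photons with a probability that tends to zero uniformly as $N_0\to\infty$. There are $[1+o(1)]N_0^M/M!$ such initial states. Sum $P^-(m|n)$ over them and over all final states with at most $(1+\epsilon)N_0$ photons. The sum is $[1-o(1)]N_0^M/M!$, while Eq.~(\ref{eq:column}) bounds it by $[1+o(1)]e^{-\beta\delta}(1+\epsilon)^MN_0^M/M!$. Letting $N_0\to\infty$ and then $\epsilon\to0$ forces $\delta=0$.

\medskip\noindent{\bf Result 5.} {\it No finite-level atom with $\delta>0$ preserves $\rho_H$ exactly.}

\medskip
Since $P(m|n)$ does not depend on the injection time, random injection cannot repair this. The harmonic assumption in Result~2 therefore cannot be dropped.

\section{Beyond the near-horizon approximation: Exact modes and finite gap}
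\label{sec:exact}

We now restore the functions $p_j(s)$ of Eq.~(\ref{eq:modes}). They contain the exact geodesic and the exact radial solution, including backscattering. We multiply them by a smooth switching function that equals one near the horizon and vanishes for $s\ge s_0$. A harmonic atom then starts, uncoupled, in its bare ground state. The trajectories are assumed to form a compact smooth family.

Let $\varepsilon=\nu^{-1}\ln\nu$. Appendix~\ref{app:exact} shows that, at fixed $\theta$, the exact matrices $T$ and $W_\pm W_\pm^\dagger$ differ from their near-horizon values by $O(\varepsilon)$. Equation~(\ref{eq:C}) then gives
\begin{equation}
C_k-C=T_k(C_{k-1}-C)T_k^\dagger+O(\varepsilon)\,.
\end{equation}

In the near-horizon model, changing $\nu$ only shifts all injection times by a common amount. The mean squared norm of the blocks in Sec.~\ref{sec:steady} is thus independent of $\nu$. For large $\nu$ it stays below a constant smaller than one for the exact blocks too. Summing the resulting geometric series and using the bound in Eq.~(\ref{eq:gauss}) gives our last result.

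\medskip\noindent{\bf Result 6.} {\it Under the hypotheses of Result~3, without dark modes, and for sufficiently large $\nu/\kappa$, the state produced from the Boulware vacuum with the exact modes satisfies, for all $k$,}
\begin{equation}
\mathbb E\|\rho_k-\rho_H\|_1\le B\Bigl[e^{-\gamma k}+\frac\kappa\nu\ln\frac\nu\kappa\Bigr]\,.
\end{equation}
{\it The coupling $\theta\ne0$ is arbitrary, and the constants $B$ and $\gamma$ do not depend on $\nu$ or $k$.}

\section{Implications and outlook}
\label{sec:outlook}

The thermal state found in Ref.~\cite{partI} does not owe its existence to the randomness of the cloud. Each harmonic atom preserves it separately, at any coupling, and each two-level atom does so through second order. The injection schedule only determines whether, and how fast, the state is approached. The temperature arises from the rotation of the proper time by $\pi$ around the horizon, in both Eq.~(\ref{eq:balance}) and Eq.~(\ref{eq:key}).

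There is also a thermodynamic consequence. Relative entropy cannot increase under a quantum channel~\cite{lindblad}. By Result~2, the passage of any harmonic cloud therefore changes the entropy and energy of a finite-energy field state according to
\begin{equation}
\Delta S_{\rm field}\ge\beta\,\Delta E_{\rm field}\,.
\end{equation}
When emitted energy is assigned a change of horizon area as in Ref.~\cite{partII}, the right-hand side is one quarter of that area. The HBAR area-entropy relation is thus a lower bound at every coupling strength. This extends the nonnegative entropy production known for the second-order master equation~\cite{araujo}.

Our results concern the state of finitely many modes that are purely outgoing at the horizon, on a fixed background. They do not give the flux at infinity, and the constants in the bounds depend on the chosen modes. The interaction must also reach the horizon, since walls at a fixed exterior radius spoil the thermal ratio already at second order~\cite{lobos}. For two-level atoms at finite coupling, Result~5 excludes $\rho_H$ as an exact steady state, and we have not determined what replaces it.

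\appendix

\section{Adiabatic limit and analyticity of the field map}
\label{app:adiabatic}

For a finite-level atom, $K$ is bounded and nonnegative. The propagator $\mathcal U_\zeta(s,s')$ of $\chi'=i(H/s+\zeta K)\chi$ is given by a norm-convergent Dyson series in the interaction picture, and is entire in $\zeta$. Since
\begin{equation}
\frac d{ds}\|\chi\|^2=-2\,\mathrm{Im}\,\zeta\,\langle\chi|K|\chi\rangle\,,
\end{equation}
it is a contraction for $s<s'$ and $\mathrm{Im}\,\zeta\le0$. In particular, a solution is determined by its asymptotic form at $s=\infty$.

Let $H_d=\theta X\dot\Phi+\theta^2dX^2$, and let $\xi$ be a Fock state of energy $E$. Define $\eta$, orthogonal to the atomic ground state, by $H_d\ket0\xi=\delta\ket0\xi+H_A\eta$. In the dipole frame, the trial vector
\begin{equation}
\varphi_0(s)=s^{i(E+\delta)}\Bigl[\ket0\xi-\frac\eta{\zeta s}\Bigr]
\end{equation}
has the residual
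\begin{equation}
r\equiv\varphi_0'-i\Bigl[\frac{H+H_d}s+\zeta H_A\Bigr]\varphi_0
=\frac{s^{i(E+\delta)}}{\zeta s^2}\bigl[1+i(H+H_d-E-\delta)\bigr]\eta\,.
\end{equation}
The vector $\eta$ has norm at most $B\sqrt{E+1}$ and contains only the field energies $E$ and $E\pm\omega_j$. Hence $\|r\|\le B(E+1)/(|\zeta|s^2)$. The required solution is
\begin{equation}
\chi(s)=U\varphi_0(s)+\int_s^\infty\mathcal U_\zeta(s,s')\,Ur(s')\,ds'\,,
\end{equation}
and it satisfies
\begin{equation}
\bigl\|\chi(s)-s^{i(E+\delta)}U\ket0\xi\bigr\|\le\frac{B(E+1)}{|\zeta|s}\,.
\label{eq:adiabatic}
\end{equation}

The derivative of $s^{-iH}\chi$ has norm at most $|\zeta|\,\|K\|$, so the limit $s\to0$ exists. Both limits are locally uniform for $\zeta\ne0$ in the closed lower half-plane. This proves the analyticity and continuity used in Sec.~\ref{sec:balance}. For real $\zeta$ the propagator is unitary, and $V(\zeta)$ is an isometry.

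For a harmonic atom and $\zeta=1$, the Hamiltonian is quadratic and its propagator is unitary. The construction at $s=\infty$ is unchanged, and the limit $s\to0$ exists by Eq.~(\ref{eq:inout}).

\section{Asymptotic solutions and the Stokes matrix---Eqs.~(\ref{eq:inout}) and (\ref{eq:stokes})}
\label{app:stokes}

We include the standard construction~\cite{wasow} for completeness. The matrices $\sH$, $\sK$, and $\sH_0$ are all diagonalizable with real eigenvalues.

Near $s=0$, inserting $F=\sum_pF_ps^p$ gives $pF_p-i[\sH,F_p]=i\sK F_{p-1}$. The inverse of the operator on the left has norm at most $B/p$. Thus $\|F_p\|\le B^p/p!$, and $F$ is entire.

At large $|s|$, choose $\mathsf Z$ with $[\sK,\mathsf Z]=\sH_0-\sH$. The substitution $z\to(1+\mathsf Z/s)z$ turns the coefficient matrix of Eq.~(\ref{eq:linear}) into $i\sK+i\sH_0/s+\mathsf R(s)$, with $\mathsf R=O(s^{-2})$. Put $\mathcal D(s)=e^{i\sK s}s^{i\sH_0}$. Then $\hat Y\mathcal D$ is a fundamental solution if
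\begin{equation}
\hat Y(s)=1-\int_s^{s\pm\infty}\mathcal D(s)\mathcal D(s')^{-1}\,\mathsf R(s')\,\hat Y(s')\,\mathcal D(s')\mathcal D(s)^{-1}\,ds'\,.
\end{equation}
We integrate along horizontal lines. There $s-s'$ is real, so $\mathcal D(s)\mathcal D(s')^{-1}$ and its inverse are uniformly bounded. Iteration converges and gives $\hat Y=1+O(1/s)$. This holds for $|\arg s|\le3\pi/4$ with the upper sign, and for $|\arg s-\pi|\le3\pi/4$ with the lower sign. For a single atom, the iteration may be differentiated in $\theta$ and $c_j$, each derivative costing a power of $\ln|s|$. This gives the smooth dependence used in the text.

Call the resulting solutions of Eq.~(\ref{eq:linear}) $Y_R$ and $Y_L$, and write $Y_R=Y_L\mathcal S$ in the upper half-plane. On the positive imaginary axis, $\mathcal D\mathcal S\mathcal D^{-1}\to1$. The block of this matrix between the eigenvalues $\lambda$ and $\lambda'$ of $\sK$ is $e^{-(\lambda-\lambda')|s|}\mathcal S_{\lambda\lambda'}$, multiplied on both sides by bounded matrices with bounded inverses. Therefore
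\begin{equation}
\mathcal S_{\lambda\lambda'}=0\quad(\lambda<\lambda')\,,\qquad\mathcal S_{\lambda\lambda}=1\,.
\end{equation}

Applying this triangular matrix to $(y_1,u_1,0)$ gives Eq.~(\ref{eq:stokes}). Only exponentials with $\lambda\ge0$ occur in either sector, so the solution is bounded at large $|s|$ for $0\le\arg s\le\pi$. The same argument, with the inequalities reversed, shows that a solution with $z_{\rm in}=(0,u_1,y)$ is bounded at large $|s|$ for $-\pi\le\arg s\le0$.

\section{Estimates for two-level and finite-level atoms}
\label{app:finite}

\subsection{Weak-coupling expansion}

Let the atom be either two-level or harmonic. For $s\ge1$, set $\psi=s^{-i(H+\delta)}\varphi$ and $\dot\Phi(s)=s^{-iH}\dot\Phi s^{iH}$. Then
\begin{equation}
\psi'=iH_A\psi+\frac is\bigl[\theta X\dot\Phi(s)+\theta^2d(X^2-1)\bigr]\psi\,.
\end{equation}
Define $\psi_{-1}=0$, $\psi_0=\ket0\xi$, and
\begin{equation}
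\psi_p(s)=-i\int_s^\infty\frac{ds'}{s'}\,e^{iH_A(s-s')}\bigl[X\dot\Phi(s')\psi_{p-1}+d(X^2-1)\psi_{p-2}\bigr]\,.
\end{equation}
The source terms containing $\psi_0$ are orthogonal to $\ket0$. They oscillate, and one integration by parts shows that they contribute $O(1/s)$. By induction, the other terms have integrands $O(s'^{-2})$. Thus $\psi_p=O(1/s)$ for $p\ge1$.

The sum $\sum_{p\le3}\theta^p\psi_p$ therefore has a residual $O(\theta^4/s^2)$. By unitarity, it approximates $\psi(1)$ to $O(\theta^4)$. For $0<s\le1$ we return to Eq.~(\ref{eq:schrodinger}) and expand $U$ and $K$ in $\theta$. Their Taylor remainders are bounded by polynomials in the ladder operators, and the interval is finite. Altogether,
\begin{equation}
V=\ket0+\theta V_1+\theta^2V_2+\theta^3V_3+O(\theta^4)\,,
\end{equation}
where all coefficients and the remainder are bounded relative to a fixed power of $N+1$.

The term $V_p$ produces atomic levels of parity $(-1)^p$, so odd orders drop out of the partial trace. The order $\theta^2$ involves only $V_1$ and $\bra0V_2$. These depend on the atom only through $X\ket0=\ket1$, $\bra0X\ket1=1$, and the gap $\nu$, so they are the same for both atoms. With $\Phi(s)=s^{-iH}\Phi s^{iH}$ and $\dot\Phi(s)=-s\,d\Phi/ds$, integration by parts gives
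\begin{equation}
V_1=-\nu\ket1\lim_{\epsilon\downarrow0}\int_0^\infty e^{-(\epsilon+i\nu)s}\,\Phi(s)\,ds=i\ket1L\,.
\end{equation}
Euler's integral yields Eq.~(\ref{eq:L}). Isometry fixes the Hermitian part of $\bra0V_2$, so $\bra0V_2=-\frac12L^\dagger L-iH_L$. The Cauchy-Schwarz inequality for Hilbert-Schmidt operators converts the vector bounds into the trace-norm remainder in Eq.~(\ref{eq:expansion}).

\subsection{Saturation at large photon number}

Take a finite-level atom and $\zeta=-1$. Let $\mu(N)$ vanish for $N\le N_0$, equal one for $N\ge(1+\epsilon)N_0$, and be linear in between. At fixed $\epsilon$, the commutator $[\mu(N),a_j]$ has norm $O(N_0^{-1/2})$. Since $X$ is bounded, the same is true of the commutators of $\mu(N)$ with $X\dot\Phi$, $U$, and $K$.

Start from a Fock state with at most $N_0$ photons. By Eq.~(\ref{eq:adiabatic}), the dipole-frame expectation of $\mu(N)$ at $s=N_0^2$ is $O(1/N_0)$. Between $s=N_0^2$ and $s=1$, its derivative is $O(N_0^{-1/2}/s)$. Returning to the original frame, and evolving from $s=1$ to $s=0$, each add $O(N_0^{-1/2})$. The final expectation is $O(N_0^{-1/2}\ln N_0)$, and it bounds the probability of finding more than $(1+\epsilon)N_0$ photons.

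\section{Error of the near-horizon approximation}
\label{app:exact}

With $c_j$ replaced by $p_j(s)$, the operator $U$ depends on $s$. The dipole-frame equation becomes
\begin{equation}
\varphi'=i\Bigl[\frac{H(s)}s+H_A\Bigr]\varphi\,,\qquad H(s)=U^\dagger HU+isU^\dagger U'\,.
\end{equation}
The difference $H(s)-H$ consists of $X$ times an operator linear in the field, and a multiple of $X^2$, with smooth coefficients. It vanishes for $s\ge s_0$, and $H(0)$ is given by Eq.~(\ref{eq:dipole}). In dressed variables, therefore,
\begin{equation}
z'=i\bigl[\sH/s+\mathsf E(s)+\nu\sK_1\bigr]z\,,\qquad\sK_1=\mathrm{diag}(1,0,-1)\,.
\end{equation}
Here $\mathsf E$ is smooth on $[0,s_0]$ and independent of $\nu$. The matrix $J\mathsf E$ is Hermitian, and {\it the field-field block of $\mathsf E$ vanishes\/}.

Let $Y(\sigma)$ be the solution $Y_R$ of Appendix~\ref{app:stokes} for unit gap. By Eq.~(\ref{eq:inout}), $Y$ and $Y^{-1}$ are bounded on $(0,\infty)$. Setting $z=Y(\nu s)\tilde z$ and $\sigma=\nu s$ gives $\tilde z'=iY^{-1}\mathsf EY\tilde z$, where
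\begin{equation}
Y^{-1}\mathsf EY=\sigma^{-i\sH_0}e^{-i\sK_1\sigma}\,\mathsf E(s)\,e^{i\sK_1\sigma}\sigma^{i\sH_0}+O\bigl(\min\{1,1/\sigma\}\bigr)\,.
\end{equation}

The last term has an absolute integral $O(\varepsilon)$ over $[0,s_0]$. The off-diagonal blocks of the first term oscillate as $e^{\pm i\nu s}$ or $e^{\pm2i\nu s}$, with amplitudes whose derivatives are $O(1/s)$. Bounding their integrals directly for $s<1/\nu$, and integrating by parts for $s>1/\nu$, again gives $O(\varepsilon)$. The diagonal blocks are zero for the field and real numbers for $\tilde b$ and $\tilde b^\dagger$. We remove them by $\nu$-independent phase rotations of these two components.

The equation now reads $\tilde z'=\mathsf A(s)\tilde z$, with $\mathsf A$ bounded and $\mathsf I(s)\equiv\int_0^s\mathsf A\,ds'=O(\varepsilon)$ uniformly. Gronwall's inequality bounds $\tilde z$, and one integration by parts gives
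\begin{equation}
\tilde z(s_0)-\tilde z(0)=\mathsf I(s_0)\,\tilde z(s_0)-\int_0^{s_0}\mathsf I\mathsf A\,\tilde z\,ds=O(\varepsilon)\,.
\end{equation}

At $s=s_0$ the field is free, so $\bm a(s_0)=s_0^{i\sh}\bm a_{\rm in}$. Up to $O(1/\nu)$, the field part of $\tilde z(s_0)$ is then $\nu^{-i\sh}\bm a_{\rm in}$, and its atomic parts are $b_{\rm in}$ and $b_{\rm in}^\dagger$ up to phases. As $s\to0$ we have $z\simeq(\nu s)^{i\sH}S^{(1)}\tilde z(0)$, where the superscript denotes the near-horizon model with unit gap. Hence
\begin{equation}
T=\nu^{i\sh}\,T^{(1)}\nu^{-i\sh}+O(\varepsilon)\,,\qquad W_\pm=e^{i\vartheta_\pm}\nu^{i\sh}\,W_\pm^{(1)}+O(\varepsilon)\,,
\end{equation}
with real $\vartheta_\pm$. Apart from these phases, the leading terms are the near-horizon matrices for the gap $\nu$, as claimed in Sec.~\ref{sec:exact}.

\end{document}
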